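\documentclass[reqno,11pt]{amsart}
\usepackage[top=3cm,bottom=3cm,left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}

\begin{document}

\title[Wavefronts with long-range competition]{Wavefronts for a nonlocal bistable reaction-diffusion equation with long-range competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the wavefronts connecting $0$ to the largest equilibrium of
\[
u_t=u_{xx}+u^2(1-J_\sigma*u)-du,\qquad J_\sigma(x)=\sigma^{-1}J(x/\sigma).
\]
Such fronts were known to exist for small $\sigma$. For smooth bell-shaped kernels we prove that they exist for all large $\sigma$, provided that $d^3\sigma^2\log\sigma$ is small, with a speed comparable to $1/(1+d\sigma)$. The scale $d\sim\sigma^{-2/3}$ is critical: the speed of every wavefront is bounded by any negative power of $d^3\sigma^2$. The existence proof rests on a dissipation identity in which the nonlocal term is an exact derivative. The same idea settles a question on the nonlocal Fisher-KPP equation. For every even kernel and every speed $c\ge2$, all nonconstant bounded waves connect $0$ to $1$, even when $1$ is Turing unstable.
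\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{pde}
\frac{\partial u}{\partial t}=\frac{\partial^2u}{\partial x^2}+u^2(1-J_\sigma*u)-du\quad\hbox{in }(0,\infty)\times\R,
\end{equation}
where $0<d<\frac14$, $J_\sigma(x)=\frac1\sigma J(\frac x\sigma)$, and $J$ is even and nonnegative with $\int_\R J=1$. Its constant solutions are
\[
0,\qquad a=\tfrac12(1-\sqrt{1-4d})\in(d,2d),\qquad A=\tfrac12(1+\sqrt{1-4d}).
\]
A travelling wave $u=\omega(x+ct)$ satisfies
\begin{equation}\label{tw}
\omega''-c\omega'+\omega^2(1-J_\sigma*\omega)-d\omega=0\quad\hbox{in }\R.
\end{equation}
We call a bounded positive solution with $\omega(-\infty)=0$ a \emph{semi-wavefront}, and a \emph{wavefront} if moreover $\omega(+\infty)=A$.

Equation \eqref{pde} models a population with sexual reproduction and mortality $d$, whose individuals consume resources within a distance of order $\sigma$. A wavefront with $c>0$ describes the invasion of an empty habitat. Simulations show that, as $\sigma$ grows, simple waves give way to periodic waves and then to stationary pulses \cite{V}. The basic question is therefore for which $\sigma$ and $d$ an invading wavefront exists, and how fast it moves. For the local equation, $J=\delta$, there is a unique wavefront, and its speed is positive exactly when $d<\frac29$ (see \cite{FM}). The nonlocal equation has no comparison principle, and $A$ can be Turing unstable.

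The same difficulties occur for the nonlocal Fisher-KPP equation, whose waves solve
\begin{equation}\label{kpp}
\omega''-c\omega'+\omega(1-J_\sigma*\omega)=0\quad\hbox{in }\R.
\end{equation}
Berestycki \emph{et al.} \cite{BNPR} constructed, for each $c\ge2$, a wave with $\omega(-\infty)=0$ and $\liminf_{+\infty}\omega>0$. They proved that $\omega(+\infty)=1$ if $\sigma$ is small or if $\widehat J>0$. Nadin \emph{et al.} \cite{NPT} asked whether, in the remaining cases, the wave approaches $1$ or a periodic state. Their computations at the minimal speed, for several even kernels, pointed to the first alternative. Convergence to $1$ has been proved when $c$ is large in terms of $\sigma$, by Alfaro and Coville \cite{AC} and by Has\'ik \emph{et al.} \cite{HKNT}, and the monotone fronts were characterized by Fang and Zhao \cite{FZ}. These results leave open the case of large $\sigma$ at a given speed.

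For the bistable reaction $u(u-\theta)(1-J_\sigma*u)$, Alfaro \emph{et al.} \cite{ACR} found for every $\sigma$ a wave which crosses the threshold $\theta$ only once, and they identified its limit for small $\sigma$. For \eqref{pde}, Apreutesei \emph{et al.} \cite{ADV} obtained wavefronts for small $\sigma$ from the implicit function theorem. Li, Latos and Chen \cite{LLC}, whose work is our starting point, considered semi-wavefronts for arbitrary $\sigma$. They too need $\sigma$ small to conclude that $c>0$ and $\omega(+\infty)=A$. Han \emph{et al.} \cite{HCY} studied waves connecting $0$ to an unspecified state for wider kernels. To our knowledge, the literature contains no wavefront from $0$ to $A$ away from the local limit.

Here we treat large $\sigma$. For \eqref{pde} we assume that
\begin{equation}\label{J}\tag{J}
\begin{gathered}
J\in C^\infty(\R),\qquad |J^{(n)}(x)|\le C_n(1+|x|)^{-3}\ \hbox{ for all }n\ge0,\\
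J''(0)<0,\qquad J'(x)<0\ \hbox{ whenever }x>0\hbox{ and }J(x)>0.
\end{gathered}
\end{equation}
The Gaussian and the standard compactly supported mollifier are examples. The first theorem gives the wavefronts and their speed.

\begin{theorem}\label{T1}
Suppose \eqref{J} holds. There are positive constants $\sigma_0,\delta_0,\eta_0,C$, depending only on $J$, such that for
\begin{equation}\label{range}
\sigma\ge\sigma_0,\qquad 0<d^3\sigma^2\log\sigma\le\delta_0,
\end{equation}
the following is true.
\begin{enumerate}
\item[(i)] Equation \eqref{pde} has a wavefront connecting $0$ and $A$ with
\[
\frac{\eta_0}{1+d\sigma}\le c\le\frac{C}{1+d\sigma}.
\]
\item[(ii)] Every semi-wavefront with $c\ge\eta_0/(1+d\sigma)$ is a wavefront, and it is not monotone.
\end{enumerate}
\end{theorem}

The second theorem shows that the speed collapses just beyond the range \eqref{range}.

\begin{theorem}\label{T2}
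Suppose \eqref{J} holds, $0<d<\frac14$ and $\sigma\ge1$.
\begin{enumerate}
\item[(i)] Every wavefront satisfies $c\le C/(1+d\sigma)$ and, for each integer $N\ge1$,
\[
c\le C_N\sqrt d\,\big(d^{3/2}\sigma\big)^{-N}.
\]
Here $C$ depends only on $J$, and $C_N$ only on $J$ and $N$.
\item[(ii)] For each $\vartheta>0$ there is $\sigma^*=\sigma^*(J,d,\vartheta)$ such that, for $\sigma\ge\sigma^*$, every semi-wavefront with $c\ge0$ rises to the level $d$ and afterwards falls below $\vartheta$.
\end{enumerate}
\end{theorem}

For $d=\sigma^{-\alpha}$ and $\sigma\to\infty$, the two theorems give three regimes.
\begin{center}
\begin{tabular}{ll}
$\alpha\ge1$: & wavefronts exist, and the largest speed is of order $1$;\\[2pt]
$\frac23<\alpha<1$: & wavefronts exist, and the largest speed is of order $\sigma^{\alpha-1}$;\\[2pt]
$0<\alpha<\frac23$: & any wavefront has $c\le C_{N,\alpha}\,\sigma^{-N}$ for every $N$.
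\end{tabular}
\end{center}
The perturbation $e^{i\xi x}$ of $A$ has growth rate $d-\xi^2-A^2\widehat J(\sigma\xi)$. Taking $\xi=\sqrt d/2$, we see that for $\frac23<\alpha<2$ the fronts of Theorem \ref{T1} end at a Turing unstable state. Theorem \ref{T2}(ii) shows that, for fixed $d$ and large $\sigma$, \eqref{pde} has no invading wave whose wake stays above the threshold, as the waves of \cite{ACR} do.

We make no claim about stability or about intermediate values of $\sigma$. A logarithmic window separates the two theorems, and Theorem \ref{T2} does not exclude wavefronts with extremely small or nonpositive speed.

The third theorem answers the question of \cite{BNPR,NPT} for all even kernels. It requires no regularity, moment or Fourier condition.

\begin{theorem}\label{T3}
Let $J\in L^1(\R)$ be even and nonnegative with $\int_\R J=1$, and let $\sigma>0$.
\begin{enumerate}
\item[(i)] If $c\ge2$, every bounded positive solution $\omega\not\equiv1$ of \eqref{kpp} satisfies $\omega(-\infty)=0$ and $\omega(+\infty)=1$. In particular there is no periodic wave train with speed $c\ge2$.
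\item[(ii)] For every $c\ge2$, \eqref{kpp} has a positive solution connecting $0$ and $1$.
\end{enumerate}
\end{theorem}

Let us describe the method. In \cite{AC,ACR,LLC} the equation is multiplied by $\omega'$, and $\omega-J_\sigma*\omega$ is treated as an error. This forces $\sigma/c$ to be small. We multiply \eqref{tw} by $\omega'/\omega^2$, and \eqref{kpp} by $\omega'/\omega$. The nonlocal term becomes $\omega'J_\sigma*\omega$, which is the derivative of a bounded function under \eqref{J}, because $J$ is even. With $p=\omega'/\omega$, what remains is the dissipation $p^2(c-p)$ for \eqref{tw} and $\omega p^2(c-p/2)$ for \eqref{kpp}. The second is always nonnegative. The first is not, but we prove that every steep ascent of $\omega$ gains more than it loses. The lower bound for the speed comes from the limit $\sigma\to\infty$, in which the first peak of a slow wave would concentrate to a Dirac mass. The upper bounds are obtained by following the wave backwards from $A$.

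Section 2 contains estimates which are uniform in $\sigma$ and $d$. Theorem \ref{T1} is proved in Section 3, except for the upper bound on $c$, which is part of Theorem \ref{T2}. Theorem \ref{T2} is proved in Section 4. Section 5 proves Theorem \ref{T3} and can be read independently.

\section{A priori estimates for semi-wavefronts}

In Sections 2--4 we assume \eqref{J}, $0<d<\frac14$, $\sigma\ge1$ and $c\ge0$. Unless otherwise stated, $C$ denotes positive constants depending only on $J$.

The construction in Section 3 produces functions which may have a corner. By a \emph{profile} we mean a bounded positive continuous function $\omega$ with $\omega(-\infty)=0$, which is $C^2$ and solves \eqref{tw} on $(-\infty,0]$ and on $[0,\infty)$, and for which
\[
j:=\omega'(0+)-\omega'(0-)=0\qquad\hbox{or}\qquad\omega(0)=4d.
\]
The semi-wavefronts are the profiles with $j=0$. We write
\[
k=1-J_\sigma*\omega<1,\qquad p=\omega'/\omega,\qquad z=k\omega,
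\]
so that, away from the corner,
\begin{equation}\label{ric}
p'=d+cp-p^2-z.
\end{equation}

We record some elementary facts. Since $z$ is bounded, a solution of \eqref{ric} with $|p|$ large blows up within a short distance, forward or backward. Hence $p$ and $p'$ are bounded. If $\omega\to0$ at one end of the line, then $z\to0$ and $p$ tends to one of the roots $\lambda_\pm=\frac12(c\pm\sqrt{c^2+4d})$. Thus
\begin{equation}\label{ends}
p(-\infty)=\lambda_+>c,\qquad\hbox{and}\qquad p(+\infty)=-d/\lambda_+\ \hbox{ if }\omega(+\infty)=0.
\end{equation}
By \eqref{ric}, every critical point with $\omega\le d$ is a strict local minimum. If $\omega'\to0$ at $+\infty$, in particular if $\omega(+\infty)$ exists, then all limits of translates of $\omega$ there are constant solutions, so $\omega$ tends to $0$, $a$ or $A$.

Finally, let $v=(\omega-\theta)_+$ with $\theta\ge4d$. A corner of $v$ can only occur at a zero of $v$, so in the sense of distributions
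\begin{equation}\label{kato}
v''-cv'\ge(d\omega-k\omega^2)\mathbf 1_{\{\omega>\theta\}}.
\end{equation}

The first lemma uses local averages, as in \cite{HR}.

\begin{lemma}\label{L1}
Every profile satisfies, for all $x\in\R$ and $n\ge0$,
\[
\int_x^{x+\sigma}\omega\le C\sigma,\qquad |k^{(n)}(x)|\le C_n\sigma^{-n},\qquad \omega(x)\le S:=C\sigma^2 .
\]
This remains true if \eqref{tw} is replaced by the inequality $\omega''-c\omega'\ge d\omega-k\omega^2$.
\end{lemma}

\begin{proof}
Choose $r,\eta>0$ with $J\ge\eta$ on $[-r,r]$, and set $m(x)=\int_x^{x+r\sigma}(\omega-1)_+$. If $m(x)>\sigma/\eta$, then $k<0$ on $[x,x+r\sigma]$. By \eqref{kato}, $m''-cm'\ge dm$ on the open set $\{m>\sigma/\eta\}$. Thus $m$ has no local maximum in this set, which is therefore empty or contains a half-line. On such a half-line the bounded function $m'-cm$ would have derivative at least $d\sigma/\eta$, which is impossible. So $m\le\sigma/\eta$. This gives the first bound, and the second follows from the decay of $J^{(n)}$.

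Let $Y=\sup\omega$; we may assume $Y\ge4$. Take $x_0$ with $\omega(x_0)\ge3Y/4$, and put $\ell=(8Y)^{-1/2}$. We claim that $\omega\ge Y/2$ on $[x_0-\ell,x_0]$ or on $[x_0,x_0+\ell]$. Otherwise there are a local maximum $x_1$ with $\omega(x_1)\ge3Y/4$ and a point $x'\in(x_1-2\ell,x_1)$ with $\omega\ge\omega(x')=Y/2$ on $[x',x_1]$. On this interval $\omega''-c\omega'\ge-Y^2$, so $\omega'(x)\le Y^2(x_1-x)$. Then $Y/4<2Y^2\ell^2=Y/4$, which proves the claim. Hence $\ell Y/2\le C\sigma$, that is, $Y\le C\sigma^2$.
\end{proof}

We take $S\ge1$, and we fix $\Gamma$ such that $|k''|\le\Gamma\sigma^{-2}$. The next lemma collects local estimates.

\begin{lemma}\label{L2}
Let $\omega$ be a profile with $j\le0$.
\begin{enumerate}
\item[(i)] Let $\rho\ge\max\{c,\sqrt d\}$ and $\omega(x)\ge\Omega>0$. If $z\ge-\rho^2$ at all points of $[x,x+2/\rho]$ where $\omega\le\Omega$, then $\omega\ge e^{-4}\Omega$ on $[x,x+1/\rho]$. The mirror statement to the left of $x$ also holds. The statement to the right holds for any $j$ if $x\ge0$.
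\item[(ii)] If $|k|\ge\kappa>0$ on $[x-\ell,x+2\ell]$, then
\[
\int_x^{x+\ell}\omega\le\frac C\kappa\Big(d\ell+c+\frac1\ell\Big).
\]
The term $d\ell$ can be omitted if $k<0$ on this interval and $j=0$.
\item[(iii)] Suppose $c\le1$, $c^3\sigma\ge4$, $d\log\sigma\le c^2$ and $4/c\le R\le\sigma$. If $k(x_0)=0$ and $|k'|\ge g>0$ on $[x_0-2R,x_0+2R]$, then
\[
\int_{x_0-R}^{x_0+R}\omega\le Cc^2/g .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $\omega\le\Omega$ and $p<-4\rho$ at a point of $[x,x+1/\rho]$. From there on $\omega$ decreases and $p'\le2\rho^2+\rho|p|-p^2\le-p^2/2$, and $p$ can only jump downwards. So $p$ reaches $-\infty$ within the distance $1/(2\rho)$, which is impossible. Hence $p\ge-4\rho$ wherever $\omega\le\Omega$ in $[x,x+1/\rho]$, and the claim follows. Only $|c|$ was used, so the argument can be reflected.

(ii) If $k\ge\kappa$, put $v=\omega$; since $j\le0$, we have $\kappa v^2\le-v''+cv'+dv$. If $k\le-\kappa$, put $v=(\omega-4d)_+$, or $v=\omega$ when $j=0$; then $\kappa v^2\le v''-cv'$. Let $\chi$ be a standard cut-off, equal to $1$ on $[x,x+\ell]$ and supported in $(x-\ell,x+2\ell)$. Testing with $\chi^4$ gives
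\[
\frac{\kappa}{3\ell}\Big(\int v\chi^2\Big)^2\le\kappa\int v^2\chi^4\le C\Big(d+\frac c\ell+\frac1{\ell^2}\Big)\int v\chi^2,
\]
without the term $d$ in the second case. Since $\kappa\le C$, the claim follows.

(iii) Let $s=(3/2)^i/c\le R$ with $i\ge0$. By (ii), with $\ell=s/2$ and $\kappa=gs/2$,
\begin{equation}\label{dyad}
\int_{s\le|x-x_0|\le3s/2}\omega\le\frac Cg\Big(d+\frac cs+\frac1{s^2}\Big).
\end{equation}
There are at most $C\log\sigma$ values of $i$, so the sum of these terms is at most $Cc^2/g$.

It remains to show that $\omega\le Cc^3/g$ for $|x-x_0|\le1/c$. By \eqref{dyad} with $i=0$, on each side of $x_0$ there is a point with $1/c\le|x-x_0|\le3/(2c)$ and $\omega\le Cc^3/g$. On the side where $k\ge0$, two applications of (i) with $\rho=c$ give the bound, up to and including $x_0$. On the other side, \eqref{kato} and the maximum principle give $\omega\le4d+Cc^3/g$. Finally $4d\le Cc^3/g$, because $g\le C/\sigma$.
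\end{proof}

The following inequality bounds $\omega(x)$ in terms of the resources $k$ to the right of $x$.

\begin{lemma}\label{L3}
Let $c^2\ge16d$, and let $\mu_1<\mu_2$ be the roots of $\mu^2-c\mu+d=0$, so that $0<\mu_1\le2d/c$ and $c/2\le\mu_2\le c$. If $j\le0$ or $x\ge0$, then for all $\ell>0$
\begin{equation}\label{key}
\frac1{\omega(x)}\ge\frac1{\mu_2}\int_0^\ell e^{-\mu_1s}\,\tilde k(x+s)\,ds,
\end{equation}
where
\[
\tilde k(y):=\mu_2\int_0^\infty e^{-\mu_2s}k(y+s)\,ds=k(y+1/\mu_2)+O\big((c\sigma)^{-2}\big).
\]
\end{lemma}

\begin{proof}
The expansion of $\tilde k$ is Taylor's formula at $y+1/\mu_2$. By \eqref{ric}, $w=1/\omega$ satisfies
\[
w''-cw'+dw=k+2p^2w\ge k.
\]
Hence $q=w'-\mu_1w+\tilde k/\mu_2$ satisfies $q'\ge\mu_2q$, and its jump at $0$ is $-jw(0)^2$. If $q>0$ somewhere in $(x,\infty)$, then $q$, and therefore $w$, grows at least like $e^{\mu_2y}$ as $y\to+\infty$. This contradicts \eqref{ends}, since $d/\lambda_+<\mu_2$. So $w'-\mu_1w\le-\tilde k/\mu_2$ on $(x,\infty)$. We integrate and use $w(x+\ell)>0$.
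\end{proof}

Suppose $c>0$ and $p(x_1)\ge c/2$, where $x_1\ge0$ or $j=0$. Since $\omega$ is bounded, there is a point $x\ge x_1$ with $p(x)=c/2$ and $p'(x)\le0$. At any such point, \eqref{ric} gives
\begin{equation}\label{turn}
z(x)\ge c^2/4.
\end{equation}
We now show that this can only happen where $k$ decreases at a definite rate.

\begin{lemma}\label{L4}
There is $M_0\ge96$ with the following property. Let $c^2\ge M_0d$ and $c^3\sigma\ge M_0$, and let \eqref{turn} hold at a point $x$, where $x\ge0$ or $j=0$. Then
\[
0<k(x)\le-\frac{200}c\,k'(x),\qquad -k'(x)\ge\frac{c^2}{C\sigma}.
\]
Consequently there is $c_{\max}$, depending only on $J$, such that $c\le c_{\max}$ for every semi-wavefront and for every profile with $p(0+)\ge c/2$.
\end{lemma}

\begin{proof}
Clearly $k(x)>0$. Let $B=k(x)+|k'(x)|/c$. On $[x,x+2/c]$ we have $|k|\le B':=2B+2\Gamma(c\sigma)^{-2}$. Lemma \ref{L2}(i) applies with $\rho=c$ and $\Omega=c^2/(4B')$. Since $1/c\le\sigma$, Lemma \ref{L1} gives $\Omega/c\le C\sigma$, that is, $B'\ge c/(C\sigma)$. Now $(c\sigma)^{-2}\le c/(M_0\sigma)$, so for large $M_0$
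\begin{equation}\label{B}
B\ge\frac c{C\sigma},\qquad (c\sigma)^{-2}\le\frac{CB}{M_0}.
\end{equation}

Suppose that $k'(x)\ge-ck(x)/200$, and let $\ell=48/c$. For $0\le s\le\ell$ we have $1/c\le s+1/\mu_2\le50/c$, and hence
\[
k(x)+k'(x)(s+1/\mu_2)\ge B/2 .
\]
By \eqref{B}, $\tilde k(x+s)\ge B/4$ if $M_0$ is large. As $\mu_1\ell\le1$, \eqref{key} gives
\[
\frac1{\omega(x)}\ge\frac{12B}{ec^2}>\frac{4k(x)}{c^2},
\]
contrary to \eqref{turn}. Thus $k(x)\le-200k'(x)/c$. Then $B\le201|k'(x)|/c$, and \eqref{B} gives the second inequality.

Since $|k'|\le C/\sigma$, we obtain $c\le C$. If one of the two hypotheses on $c$ fails, $c$ is bounded anyway. Together with \eqref{ends} and \eqref{turn}, this proves the last assertion.
\end{proof}

\section{Wavefronts connecting $0$ and $A$ for large $\sigma$}

We first show that a semi-wavefront which is not too slow converges to $A$. We then exclude a range of small speeds, and finally construct a wave above that range.

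For a semi-wavefront define
\[
F(x)=\iint_{y<x<s}\omega(y)\,\omega(s)\,J_\sigma'(y-s)\,dy\,ds,\qquad
H=z+\frac{p^2}2-d\log\omega+F .
\]

\begin{lemma}\label{L5}
The function $F$ is bounded and nonnegative, and $F(+\infty)=\frac12\omega(+\infty)^2$ whenever the latter limit exists. Moreover
\begin{equation}\label{diss}
F'=-\omega k',\qquad H'=p^2(c-p).
\end{equation}
\end{lemma}

\begin{proof}
The first assertions follow from $J'\ge0$ on $(-\infty,0)$ and $\int_0^\infty h|J_\sigma'(h)|\,dh=\frac12$. Since $J'$ is odd,
\[
F'(x)=\omega(x)\int_x^\infty\omega(s)J_\sigma'(x-s)\,ds-\omega(x)\int_{-\infty}^x\omega(y)J_\sigma'(y-x)\,dy=\omega\,(J_\sigma'*\omega)(x).
\]
Finally $z'=pz+\omega k'$, and \eqref{ric} gives $H'=pz+pp'-dp=p^2(c-p)$.
\end{proof}

The next two propositions are stated under the condition
\begin{equation}\label{fast}
\sigma\ge3,\qquad c^3\sigma\ge M,\qquad c^2\ge Md\log\sigma .
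\end{equation}

\begin{proposition}\label{P1}
If $M\ge M_0$ is large enough, every semi-wavefront satisfying \eqref{fast} has $\omega(+\infty)=A$ and $\sup\omega>1$.
\end{proposition}

\begin{proof}
We have $c\le c_{\max}$ and $d\log(1/d)\le d\log\sigma+1/\sigma$. Hence, for large $M$, the quantities
\[
d,\qquad d\log(S/d),\qquad 1/(c\sigma)
\]
are as small as we wish compared with $c^2$. We also note that
\begin{equation}\label{plow}
p\ge-C\sqrt d\quad\hbox{wherever }\omega\le d .
\end{equation}
Indeed, $p'\le Cd-p^2$ while $p<0$ and $\omega\le d$, so a more negative value would lead to blow-up.

By \eqref{ends}, the open set $\{p>c/2\}$ has a component $(-\infty,x^*)$. Its other components are bounded. At the right endpoint of any component \eqref{turn} holds, so that $\omega\ge c^2/4>d$ there, and $k>0$, $k'<0$ by Lemma \ref{L4}. In particular
\[
H(x^*)\ge\tfrac38c^2-d\log S\ge c^2/4 .
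\]
Lemma \ref{L4} also gives $k(x^*)\le C/(c\sigma)$. Hence $\omega(x^*)\ge c^3\sigma/C>1$.

\emph{Step 1: the gain on a steep ascent.} Call a bounded component $(x_1,x_2)$ \emph{steep} if $p$ takes the value $3c/4$ in it. Let $x_3$ be the last point of the component where it does so, and let
\[
x_0=\max\{x\le x_1:\ \omega(x)\ge d\}\ge x^* .
\]
The intervals $(x_0,x_2)$ of different steep components are disjoint. They are locally finite in number, because $p'$ is bounded. We claim that
\begin{equation}\label{gain}
H(x_2)-H(x_0)\ge c^2/8 .
\end{equation}

Either $x_0=x_1$, or $\omega(x_0)=d$ and $p(x_0)\le0$. In both cases $|p(x_0)|\le c/2$, by \eqref{plow}. On $(x_0,x_1)$ the function $\omega$ is below $d$ and has no local maximum. Its variation there is at most $2d$, so $|\int_{x_0}^{x_1}k\omega'|\le Cd$.

On $(x_1,x_2)$ we have $\omega\le2\omega'/c$. Since $c\sigma\ge1$, Lemma \ref{L1} and a geometric series give $\int_{x_1}^{x_2}\omega\le C\sigma$. Integrating by parts twice,
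\[
\int_{x_1}^{x_2}(x_2-x)^2\omega'\le2\int_{x_1}^{x_2}(x_2-x)\,\omega\le\frac4c\int_{x_1}^{x_2}(x_2-x)\,\omega'\le\frac4c\int_{x_1}^{x_2}\omega\le\frac{C\sigma}c .
\]
The signs of $k(x_2)$ and $k'(x_2)$ imply $k(x)\ge-\Gamma(x_2-x)^2/\sigma^2$ for $x\le x_2$. Hence $\int_{x_1}^{x_3}k\omega'\ge-C/(c\sigma)$.

Now $H'=pp'+k\omega'-dp$, and $H'\ge0$ on $(x_3,x_2)$. Therefore
\[
H(x_2)-H(x_0)\ge\frac12\Big(\frac9{16}-\frac14\Big)c^2-Cd-\frac C{c\sigma}-d\log\frac Sd\ge\frac{c^2}8 .
\]

\emph{Step 2: the limit.} Let $G$ be the half-line $[x^*,\infty)$ with all the intervals $(x_0,x_2)$ removed. Let $n(x)$ be the number of these intervals to the left of $x$. On $G$ we have $p\le3c/4$, so \eqref{diss} and \eqref{gain} give
\begin{equation}\label{mono}
H(x)\ge\frac{c^2}4+\frac{c^2}8\,n(x)+\frac c4\int_{G\cap[x^*,x]}p^2\qquad\hbox{for }x\in G .
\end{equation}
The function $H$ is bounded on $\{\omega\ge d\}$, and this set contains every $x_2$. Hence there are finitely many steep components, and $G$ contains a half-line.

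Suppose that $\omega(y)=d$ and $\omega<d$ on $(y,\infty)$ for some $y$. Then $y\in G$. On $(y,\infty)$ the variation of $\omega$ is at most $2d$, and $\omega(+\infty)=0$ because $d<a$. By Lemma \ref{L5},
\[
F(y)=\int_y^\infty\omega k'=-d\,k(y)-\int_y^\infty k\omega'\le Cd .
\]
Since $p(y)\le0$, \eqref{plow} now gives $H(y)\le Cd+d\log(1/d)<c^2/4$. This contradicts \eqref{mono}.

So $\omega\ge d$ along a sequence tending to $+\infty$, and \eqref{mono} yields $\int^{\infty}p^2<\infty$. Then $p\to0$, and $\omega$ tends to $a$ or $A$. In the first case $H(+\infty)=d-d\log a+a^2/2<c^2/4$, which again contradicts \eqref{mono}.
\end{proof}

The next proposition provides the lower bound for the speed.

\begin{proposition}\label{P2}
There are $M$ and $\eta_0\in(0,1)$ such that every profile with $\omega(0)=4d$ and $j\le0$ which satisfies \eqref{fast} has $c>\eta_0/(1+d\sigma)$.
\end{proposition}

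\begin{proof}
Otherwise there is a sequence of such profiles along which
\[
c^3\sigma\to\infty,\qquad \frac{d\log\sigma}{c^2}\to0,\qquad c\to0,\qquad cd\sigma\to0 .
\]
We omit the index $n$ from $\omega$ and from the parameters.

\emph{Step 1: rescaling.} If $k>\frac12$ on $\R$, then \eqref{key} with $x=0$ and $\ell\to\infty$ gives $\frac1{4d}\ge\frac1{2\mu_1\mu_2}=\frac1{2d}$, which is false. Since $k(-\infty)=1$, there is a first point $\bar x$ with $k(\bar x)=\frac12$. Put
\[
d\nu_n=\omega(\bar x+\sigma X)\,dX,\qquad K_n(X)=k(\bar x+\sigma X)=1-J*\nu_n(X).
\]
By Lemma \ref{L1}, along a subsequence $\nu_n\to\nu$ vaguely and $K_n\to K=1-J*\nu$ in $C^2_{\rm loc}$. We have $K\ge\frac12$ on $(-\infty,0]$ and $K(0)=\frac12$, so $\nu\ne0$.

For $c^2\le L\le1$, parts (ii) and (iii) of Lemma \ref{L2} give
\begin{align}
\nu_n([X,X+L])&\le Cc^2L/\kappa&&\hbox{if }|K_n|\ge\kappa\hbox{ on }[X-L,X+2L],\label{ma}\\
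\nu_n([X-L,X+L])&\le Cc^2/g&&\hbox{if }K_n(X)=0,\ |K_n'|\ge g\hbox{ on }[X-2L,X+2L].\label{mb}
\end{align}

\emph{Step 2: the first peak is a Dirac mass.} Since $c\to0$, these estimates show that $\nu$ vanishes near every point where $K\ne0$ or $K'\ne0$. So the support of $\nu$ has a smallest point $X_*>0$, and $K(X_*)=K'(X_*)=0$. In the identity
\[
0=K'(X_*)=\int_{Y\ge X_*}J'(Y-X_*)\,d\nu(Y)
\]
the integrand is nonpositive. By \eqref{J}, $\nu$ is therefore carried by $X_*$ and by the set of $Y>X_*$ with $J(Y-X_*)=0$. This set is empty or a half-line, so $J''(Y-X_*)$ vanishes on it too. Hence
\[
\nu(\{X_*\})=1/J(0),\qquad K''(X_*)=-J''(0)/J(0)=:2b>0 .
\]
Consequently there are $r\in(0,1)$ and $X_n\to X_*$ such that, for large $n$,
\[
K_n'(X_n)=0,\qquad K_n(X_n)\to0,\qquad b\le K_n''\le3b\ \hbox{ on }[X_n-4r,X_n+4r].
\]
We reach a contradiction by proving that $\nu_n([X_n-r,X_n+r])\to0$.

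\emph{Step 3: the peak cannot carry this mass.} Let
\[
\gamma=\min\Big\{r,\frac c{d\sigma}\Big\},\qquad s=c\sqrt\gamma,\qquad t=\sqrt{\max\{s^2,-K_n(X_n)\}},\qquad\Lambda=\frac4{\sqrt b}.
\]
Then $c^2/\gamma\to0$, and so $c^2/s\to0$, $s/\gamma\to0$ and $t\to0$. For $\Lambda t/2\le|X-X_n|\le4r$ we have $K_n\ge\frac b4(X-X_n)^2$. Apply \eqref{ma} on the intervals $y\le|X-X_n|\le\frac32y$, with $y=(3/2)^i\Lambda t\le r$, and sum. This gives
\[
\nu_n(\{\Lambda t\le|X-X_n|\le r\})\le Cc^2/t\to0 .
\]
It remains to consider $I_n=[X_n-\Lambda t,X_n+\Lambda t]$.

Suppose first that $t>s$, so that $K_n(X_n)=-t^2$. Then $K_n$ has one zero on each side of $X_n$, at a distance between $t\sqrt{2/(3b)}$ and $t\sqrt{2/b}$. Around these zeros \eqref{mb} applies with $L$ and $g$ comparable to $t$. The rest of $I_n$ is covered by a bounded number of intervals on which \eqref{ma} applies, with $L$ comparable to $t$ and $\kappa$ comparable to $t^2$. Thus $\nu_n(I_n)\le Cc^2/t\to0$.

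Suppose now that $t=s$. Let $X\in I_n$ and $x=\bar x+\sigma X$. We use \eqref{key} with $\ell=\sigma\gamma$, for which $\mu_1\ell\le2$. Since $1/(c\sigma)=o(s)$ and $s=o(\gamma)$, for large $n$ we have
\[
\tilde k\ge-2s^2\ \hbox{ on }[x,x+\ell],\qquad \tilde k\ge b\gamma^2/9\ \hbox{ on }[x+\ell/2,x+\ell].
\]
Hence $1/\omega(x)\ge\sigma\gamma^3/(Cc)$, and
\[
\nu_n(I_n)\le\frac{Csc}{\sigma\gamma^3}\le\frac{Cc}{\sigma\gamma^2}\le\frac C{c^3\sigma}\to0 .\qedhere
\]
\end{proof}

We now solve the equation on two half-lines and adjust $c$ to remove the corner. A similar splitting is used in the numerical scheme of \cite{NPT}.

\begin{proposition}\label{P3}
Let $4\sqrt d\le c_0<c_1$. There are $c\in[c_0,c_1]$ and a profile with $\omega(0)=4d$ and $p(0-)\ge c/2$, such that $c=c_0$ if $j<0$, and $c=c_1$ if $j>0$.
\end{proposition}

\begin{proof}
Give $\mathcal K=\{v\in C(\R):0\le v\le S^2/d\}$ the topology of locally uniform convergence. For $(c,v)\in[c_0,c_1]\times\mathcal K$ we define $\omega$ as follows. On $[0,\infty)$ it is the unique bounded solution of
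\[
\omega''-c\omega'-(d+v\,J_\sigma*v)\,\omega=-\min\{v,S\}^2,\qquad\omega(0)=4d .
\]
The maximum principle gives $0<\omega\le S^2/d$. On $(-\infty,0]$ we put $\omega=e^{cx/2}\psi$, where $\psi$ is the unique bounded solution of
\[
\psi''=\Big(\frac{c^2}4+d-(1-J_\sigma*v)\min\{v,4d\}\Big)\psi,\qquad\psi(0)=4d .
\]
The coefficient is at least $d$, so $\psi$ is positive, convex and nondecreasing. Thus $\omega\le4d\,e^{cx/2}$ and $\omega'\ge c\omega/2$ on $(-\infty,0]$.

Let $\Pi$ be the projection of $\R$ onto $[c_0,c_1]$. By the local $C^2$ bounds on each half-line and by uniqueness, the map
\[
(c,v)\mapsto\big(\Pi(c+\omega'(0+)-\omega'(0-)),\ \omega\big)
\]
of $[c_0,c_1]\times\mathcal K$ into itself is continuous and has relatively compact range. The Schauder-Tychonoff theorem gives a fixed point. It satisfies $\omega''-c\omega'\ge d\omega-k\omega^2$ on both half-lines, so $\omega\le S$ by Lemma \ref{L1}. The truncations are therefore inactive, and $\omega$ is a profile. The conditions on $j$ follow from $c=\Pi(c+j)$.
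\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $M$ be large enough for Propositions \ref{P1} and \ref{P2}. Put $c_0=\eta_0/(1+d\sigma)$ and $c_1=c_{\max}+1$. Then
\[
\frac1{c_0^3\sigma}\le\frac4{\eta_0^3}\Big(\frac1\sigma+d^3\sigma^2\Big),\qquad
\frac{d\log\sigma}{c_0^2}\le\frac2{\eta_0^2}\big(d\log\sigma+d^3\sigma^2\log\sigma\big).
\]
For large $\sigma_0$ and small $\delta_0$, \eqref{range} implies $d\le\sigma^{-2/3}$, and hence \eqref{fast} holds for all $c\ge c_0$. Part (ii) now follows from Proposition \ref{P1}.

For (i), take the profile of Proposition \ref{P3}. If $j>0$, then $c=c_1$ and $p(0+)>c/2$, contrary to Lemma \ref{L4}. If $j<0$, then $c=c_0$, contrary to Proposition \ref{P2}. So $j=0$, and $\omega$ is a semi-wavefront with $c\ge c_0$. By (ii) it is a wavefront. The upper bound for $c$ is Theorem \ref{T2}(i), whose proof does not use this section.
\end{proof}

\section{Upper bounds for the speed of wavefronts connecting $0$ and $A$}

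We treat separately the speeds above and below $\sqrt{M_0d}$.

\begin{proposition}\label{P4}
Every wavefront with $c\ge\sqrt{M_0d}$ satisfies $cd\sigma\le C$.
\end{proposition}

\begin{proof}
Suppose that $cd\sigma$ is large. Then $c^3\sigma\ge M_0$. Since $p(-\infty)>c$ and $p(+\infty)=0$, we may translate $\omega$ so that $p(0)=c/2$ and $p<c/2$ on $(0,\infty)$.

We first claim that, for $x>0$,
\begin{equation}\label{claim}
\omega(x)\max_{[x,\,x+8c/d]}k\le\frac d6\quad\Longrightarrow\quad p(x)<-\frac d{4c}.
\end{equation}
Suppose the left side holds and $p(x)\ge-d/(4c)$. As long as $\omega\le3\omega(x)$ in $[x,x+8c/d]$, we have $z\le d/2$, and therefore
\[
p'\ge d/2+p(c-p)\ge\max\{d/8,\ cp/2\}.
\]
Since $p<c/2$, this gives $\int p_+\le1$, that is, $\omega\le e\,\omega(x)$. So the inequality persists on the whole interval, and $p$ increases by at least $c$. This contradicts $p<c/2$ and proves \eqref{claim}.

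By Lemma \ref{L4}, $g=-k'(0)\ge c^2/(C\sigma)$ and $k(0)\le200g/c$. Let $R=g\sigma^2/(4\Gamma)$. Then $dR/c\ge cd\sigma/C$ is large, and so is $cR$. For $s\ge R/2$, Taylor's formula gives
\[
k(s)\le-\frac34gs+\frac{gs^2}{8R}.
\]
In particular $k\le-gR/8$ on $[R/2,4R]$. By Lemma \ref{L2}(ii), there is $s_1\in[R,2R]$ with $\omega(s_1)\le Cd/(gR)$. By \eqref{claim}, $p<-d/(4c)$ on $[s_1,3R]$.

If $p\le-d/(4c)$ on $[s_1,x]$ for some $x\ge3R$, then
\[
\omega(x)\max_{[x,\,x+8c/d]}k\le Cd\,(x/R)^2e^{-dx/(12c)}\le d/6,
\]
because $dR/c$ is large. So $p(x)<-d/(4c)$, again by \eqref{claim}. By continuity this holds for all $x\ge s_1$. Then $\omega(+\infty)=0$, a contradiction.
\end{proof}

For smaller speeds we show that a solution which ends at $A$ cannot leave the quasi-equilibrium $\omega\approx d/k$ as $x$ decreases. We use the function
\begin{equation}\label{E}
E=\omega^2\Big(\frac{p^2}2+\frac z3-\frac d2\Big),\qquad\hbox{which satisfies}\qquad E'=c\,\omega'^2+\frac13k'\omega^3 .
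\end{equation}

\begin{lemma}\label{L6}
There is $\delta\in(0,\frac18)$ with the following property. If a semi-wavefront with $c\le\sqrt{M_0d}$ satisfies
\begin{equation}\label{boot}
|z-d|\le\delta d,\qquad|p|\le\delta\sqrt d,\qquad|k'|\le\delta\sqrt d\,k
\end{equation}
on $[x_0,\infty)$, then $|k'|\le C\sqrt k/\sigma$ and $k\ge d^2/C$ on $[x_0,\infty)$.
\end{lemma}

\begin{proof}
Let $x\ge x_0$. Since $k>0$ on $[x,\infty)$, Taylor's formula gives $k'(x)\ge-\sqrt{2\Gamma k(x)}/\sigma$.

Suppose that $g=k'(x)\ge\sqrt{14\Gamma k(x)}/\sigma$, and let $\ell=k(x)/g\ge1/(\delta\sqrt d)$. Then $g/2\le k'\le3g/2$ on $[x-7\ell,x]$, and hence
\[
-10k(x)\le k\le-k(x)\quad\hbox{on }[x-7\ell,x-4\ell].
\]
By Lemma \ref{L2}(ii), there is $y\in[x-6\ell,x-5\ell]$ with
\[
\omega(y)\le\frac C{k(x)}\Big(\frac c\ell+\frac1{\ell^2}\Big)\le\frac{C\delta d}{k(x)}\le C\delta\,\omega(x).
\]
Thus $z(y)\ge-Cd$ and $E(y)\ge-C\delta^2d\,\omega(x)^2$. On the other hand, \eqref{boot} gives $E(x)\le-d\,\omega(x)^2/12$, and $E$ is nondecreasing on $[y,x]$ by \eqref{E}. For small $\delta$ this is a contradiction, which proves the first bound.

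It follows that $k\le Ck(x)$, and so $\omega\ge d/(Ck(x))$, on $[x,x+\sigma\sqrt{k(x)}]$. Lemma \ref{L1} then gives $d/\sqrt{k(x)}\le C$.
\end{proof}

\begin{proposition}\label{P5}
Let $\varepsilon=(d^{3/2}\sigma)^{-1}$. For every integer $N\ge1$ there is $\varepsilon_N>0$ such that, if $\varepsilon\le\varepsilon_N$, there is no wavefront with $\varepsilon^N\le c/\sqrt d\le\sqrt{M_0}$.
\end{proposition}

\begin{proof}
In this proof the constants may depend on $N$. Let $\omega$ be such a wavefront. Condition \eqref{boot} holds near $+\infty$ and fails near $-\infty$. Let $[x_0,\infty)$ be the largest half-line on which it holds. We show that it holds there with $C\varepsilon$ in place of $\delta$. For small $\varepsilon$ this contradicts the choice of $x_0$.

Put $t=\sqrt d\,x$, $\beta=c/\sqrt d$ and $\kappa=k/d$. With dots for derivatives in $t$,
\[
\ddot\omega-\beta\dot\omega+\kappa\omega^2-\omega=0 .
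\]
We work on $t\ge\sqrt d\,x_0$, and write $f\in\mathcal O_m$ if $|\partial_t^if|\le C_i\varepsilon^{m+i}$ for all $i\ge0$. Lemmas \ref{L1} and \ref{L6} give $|\partial_t^i\kappa|\le C_i\varepsilon^i\kappa$, so $h=\dot\kappa/\kappa\in\mathcal O_1$. Since $|(\sqrt k)'|\le C/\sigma$ and $\sqrt k\ge d/C$, we also have
\begin{equation}\label{temp}
\kappa(t)\le C(1+|t-\tau|)^2\kappa(\tau).
\end{equation}

\emph{Step 1: an approximate solution.} Define
\[
\zeta_0=1,\qquad P_n=\dot\zeta_n/\zeta_n-h,\qquad\zeta_{n+1}=1+\beta P_n-\dot P_n-P_n^2 .
\]
By induction, for small $\varepsilon$, we have $\zeta_n-1\in\mathcal O_1$, $P_n\in\mathcal O_1$ and $\zeta_{n+1}-\zeta_n\in\mathcal O_{n+1}$. For the last statement, note that $P_n-P_{n-1}=\partial_t\log(\zeta_n/\zeta_{n-1})$.

Fix $n=7N$, and let $\bar\omega=\zeta_n/\kappa$ and $r=\omega-\bar\omega$. Then $\dot{\bar\omega}=P_n\bar\omega$, and
\begin{equation}\label{req}
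\ddot r-\beta\dot r+(2\zeta_n-1)\,r=-\kappa r^2+(\zeta_{n+1}-\zeta_n)\,\bar\omega .
\end{equation}
At $+\infty$ we have $\kappa\to1/A$, and all derivatives of $\kappa$ tend to $0$. Hence $r,\dot r\to0$.

\emph{Step 2: the linear equation.} We claim that the solutions of the homogeneous equation $\ddot\phi-\beta\dot\phi+(2\zeta_n-1)\phi=0$ satisfy
\begin{equation}\label{lin}
(|\phi|+|\dot\phi|)(t)\le Ce^{-\beta(\tau-t)/C}(|\phi|+|\dot\phi|)(\tau)\qquad\hbox{for }t\le\tau .
\end{equation}
For $1\le\beta\le\sqrt{M_0}$, the roots of $\mu^2-\beta\mu+1$ have real parts bounded below by a positive constant. Since $\zeta_n=1+O(\varepsilon)$, \eqref{lin} follows from Gronwall's inequality.

For $\beta\le1$, the function $y=e^{-\beta t/2}\phi$ solves $\ddot y+qy=0$, where $q=2\zeta_n-1-\beta^2/4\in[\frac12,2]$. Define
\[
\rho_0=q^{-1/4},\qquad\rho_{m+1}=(q+\ddot\rho_m/\rho_m)^{-1/4}.
\]
By induction, $\rho_m\in\mathcal O_0$, $\frac12\le\rho_m\le2$ and $\rho_{m+1}-\rho_m\in\mathcal O_{2m+2}$. So $\rho=\rho_N$ satisfies $\ddot\rho+q\rho-\rho^{-3}=O(\varepsilon^{2N+2})$. The Ermakov-Lewis quantity \cite{L}
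\[
I=(\rho\dot y-\dot\rho y)^2+(y/\rho)^2
\]
is comparable to $y^2+\dot y^2$, and
\[
|\dot I|=2\,\big|(\rho\dot y-\dot\rho y)\,y\,(\ddot\rho+q\rho-\rho^{-3})\big|\le C\varepsilon^{2N+2}I\le\beta I/2 .
\]
This gives \eqref{lin} with the rate $\beta/4$.

\emph{Step 3: conclusion.} Let $W=\kappa(|r|+|\dot r|)$. Apply Duhamel's formula to \eqref{req}, starting from $+\infty$. By \eqref{temp} and \eqref{lin},
\begin{align*}
W(t)&\le C\int_t^\infty(1+\tau-t)^2e^{-\beta(\tau-t)/C}\big(W(\tau)^2+\varepsilon^{7N+1}\big)\,d\tau\\
&\le C\varepsilon^{-3N}\Big(\sup_{\tau\ge t}W(\tau)^2+\varepsilon^{7N+1}\Big).
\end{align*}
Since $W(+\infty)=0$, a continuity argument gives $W\le\varepsilon^{4N}$ for small $\varepsilon$. Therefore
\[
\frac zd=\zeta_n+\kappa r=1+O(\varepsilon),\qquad
\frac p{\sqrt d}=\frac{P_n\zeta_n+\kappa\dot r}{z/d}=O(\varepsilon),\qquad
\frac{k'}{\sqrt d\,k}=h=O(\varepsilon).\qedhere
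\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) We may assume $c>0$. If $c\ge\sqrt{M_0d}$, Proposition \ref{P4} gives $c\le C\sqrt d\,\varepsilon$. This forces $\varepsilon\ge1/C$, so $c\le C_N\sqrt d\,\varepsilon^N$. If $c\le\sqrt{M_0d}$, the same bound is trivial for $\varepsilon>\varepsilon_N$ and follows from Proposition \ref{P5} for $\varepsilon\le\varepsilon_N$. For $N=1$ it reads $c\le C/(d\sigma)$. Together with $c\le c_{\max}$, this gives $c\le C/(1+d\sigma)$.

(ii) We may assume $\vartheta\le d/2$. Now the constants may depend on $d$ and $\vartheta$, and $\sigma$ is large. A semi-wavefront increases until it reaches the level $d$, and it does reach this level because $d<a$. If the assertion fails, then after a translation
\[
\omega\le\vartheta\ \hbox{ on }(-\infty,0],\qquad\vartheta\le\omega\le C\sigma^2\ \hbox{ on }[0,\infty).
\]
Choose $\eta>0$ with $c_{\max}\eta+\eta^2\le d/8$. There is $L=C\log\sigma$ with the following property.
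\begin{itemize}
\item[$(*)$] On no interval of length $L$ in $[0,\infty)$ does $|p|\le\eta$ imply $p'\ge d/4$, and on no such interval does $|p|\le\eta$ imply $p'\le-d/4$.
\end{itemize}
Indeed, in either case the sets $\{p<-\eta\}$, $\{|p|\le\eta\}$ and $\{p>\eta\}$ would be subintervals. The second has length at most $8\eta/d$, and the other two have length at most $\eta^{-1}\log(C\sigma^2/\vartheta)$. By $(*)$ and \eqref{ric}, every interval of length $L$ in $[0,\infty)$ contains a point where $z\ge d/2$.

Let $\kappa=(\log\sigma)^{-3}$. We claim that $k(x)>\kappa$ whenever $x\ge0$ and $k'(x)\le0$. Otherwise $k\le C\kappa$ on $[x,x+\sigma\sqrt\kappa]$. This interval contains at least $\sigma\sqrt\kappa/(CL)$ points $y$, at mutual distance at least $1$, with $z(y)\ge d/2$. At each of them $\omega(y)\ge1/(C\kappa)$ and $k(y)>0$, so that $k\ge-\kappa$ on $[y,y+2]$. Lemma \ref{L2}(i) gives $\int_y^{y+1}\omega\ge1/(C\kappa)$. Summing, we find $\int_x^{x+\sigma}\omega\ge\sigma\sqrt{\log\sigma}/C$, contrary to Lemma \ref{L1}. This proves the claim.

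Thus, if $x\ge0$ and $k'(x)\le0$, then $k\ge\kappa/2$ on $[x-1,x+2]$, and parts (i) and (ii) of Lemma \ref{L2} give $\omega(x)\le C/\kappa$. By \eqref{E}, $E'\ge-C\kappa^{-3}/\sigma$ on $[0,\infty)$.

On $(-\infty,0]$ we have $z\le d/2$, so $p\ge\sqrt{d/2}$ by \eqref{ric} and \eqref{ends}. Since $E(-\infty)=0$, this gives $E(0)\ge-C/\sigma$. Hence $E\ge-o(1)$ on $[0,L]$ as $\sigma\to\infty$. As $\omega\ge\vartheta$ there, we get $z\ge\frac32(d-p^2)-o(1)$, and so
\[
p'\le-\frac d2+cp+\frac{p^2}2+o(1)\le-\frac d4\quad\hbox{on }[0,L]\cap\{|p|\le\eta\}.
\]
This contradicts $(*)$.
\end{proof}

\section{Wavefronts connecting $0$ and $1$ for the nonlocal Fisher-KPP equation}

In this section $J$ is any even probability density, so we may take $\sigma=1$. Let $c\ge2$, and let $0<\lambda_1\le\lambda_2$ be the roots of $\lambda^2-c\lambda+1=0$. For a bounded positive solution of \eqref{kpp}, the function $p=\omega'/\omega$ satisfies
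\begin{equation}\label{ric2}
p'=-(p-\lambda_1)(p-\lambda_2)+J*\omega .
\end{equation}
As in Section 2, $p$ is bounded. Moreover, as observed in \cite{HKNT},
\begin{equation}\label{pup}
p\le\lambda_1\le c/2 .
\end{equation}
Indeed, once $p$ exceeds $\lambda_1$ it stays above $\lambda_1$, and then $\omega$ is unbounded. The main step is the following Liouville property.

\begin{lemma}\label{L7}
If $c\ge2$ and $\omega$ is a bounded solution of \eqref{kpp} with $\inf\omega>0$, then $\omega\equiv1$.
\end{lemma}

\begin{proof}
Let $v=\omega-1$, so that
\begin{equation}\label{Jv}
J*v=p'+p^2-cp .
\end{equation}
For $T\ge1$ we use the translation invariant norm $\|f\|_T=\sup_x\|f\|_{L^2(x,x+T)}$. The constants below may depend on $\omega$, $c$ and $J$, but not on $T$.

Let $\tilde J=J*\mathbf 1_{[0,1]}$, and choose $R$ with $\int_{|h|>R}\tilde J\le\frac14$. Averaging \eqref{Jv} over unit intervals gives $\|\tilde J*v\|_T\le C\|p\|_T\le C\|v'\|_T$. By Minkowski's inequality, $\|v-\tilde J*v\|_T\le R\|v'\|_T+\frac12\|v\|_T$. Hence
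\begin{equation}\label{poinc}
\|v\|_T\le C\|v'\|_T .
\end{equation}

Fix $x$. Let $0\le\chi\le1$ be equal to $1$ on $[x,x+T]$ and supported in $[x-T,x+2T]$, with $|\chi'|\le2/T$. Multiply \eqref{Jv} by $\chi v'=\chi\omega p$ and integrate by parts:
\begin{equation}\label{id}
\int\chi\,\omega p^2\Big(c-\frac p2\Big)=-\frac12\int\chi'\omega p^2-\int\chi\,v'\,J*v .
\end{equation}
Since $J$ is even,
\begin{align*}
2\int\chi\,v'\,J*v&=\iint J(h)\big[\chi(y)v'(y)v(y+h)+\chi(y+h)v'(y+h)v(y)\big]\,dy\,dh\\
&=\iint J(h)\big[(\chi(y+h)-\chi(y))\,v'(y+h)-\chi'(y)\,v(y+h)\big]v(y)\,dy\,dh .
\end{align*}
The function $\chi(\cdot+h)-\chi$ is bounded by $\min\{1,2|h|/T\}$ and is supported in two intervals of length $3T$. By \eqref{poinc}, the right side of \eqref{id} is therefore at most $C\epsilon(T)\|v'\|_T^2$, where
\[
\epsilon(T)=\frac1T+\int J(h)\min\{1,|h|/T\}\,dh\to0\quad\hbox{as }T\to\infty .
\]
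By \eqref{pup}, the left side of \eqref{id} is at least $C^{-1}\int_x^{x+T}v'^2$. Taking the supremum over $x$ gives $\|v'\|_T^2\le C\epsilon(T)\|v'\|_T^2$. For large $T$ this forces $v'\equiv0$, and then $v\equiv0$ by \eqref{poinc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) As in \cite{BNPR}, $\omega$ is increasing wherever it is small. More precisely, there is $\eta>0$ such that $p\ge\lambda_1/2$ wherever $\omega\le\eta$. Otherwise $\omega(x_n)\to0$ and $p(x_n)<\lambda_1/2$ along some sequence. Since $p$ is bounded, $\omega(x_n+\cdot)$ and $J*\omega(x_n+\cdot)$ tend to $0$ locally uniformly. By \eqref{ric2}, a subsequence of $p(x_n+\cdot)$ converges to a bounded solution of $P'=-(P-\lambda_1)(P-\lambda_2)$ on $\R$ with $P(0)<\lambda_1$. No such solution exists.

Let $\omega\not\equiv1$. By Lemma \ref{L7}, $\inf\omega=0$. Hence $\{\omega\le\eta\}$ is a half-line $(-\infty,x_0]$, and $\omega(-\infty)=0$. If $x_n\to+\infty$, a subsequence of $\omega(x_n+\cdot)$ converges in $C^2_{\rm loc}$ to a bounded solution of \eqref{kpp} which is at least $\eta$. By Lemma \ref{L7} this solution is $1$. Thus $\omega(+\infty)=1$.

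(ii) By \cite[Theorem 1]{HKNT}, for every nonnegative $J\in L^1(\R)$ with $\int J=1$ and every $c\ge2$, equation \eqref{kpp} has a bounded nonnegative solution with $\omega(-\infty)=0$ and $\liminf_{+\infty}\omega>0$. It is positive by uniqueness for linear ordinary differential equations, and (i) applies.
\end{proof}

\end{document}
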